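\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defin}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Geodesic complexity of Klein bottles]
{A short proof that the $n$-dimensional Klein bottle has geodesic complexity $2n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davis and Recio-Mitter showed that the flat $n$-dimensional Klein bottle has
geodesic complexity $2n$ by analyzing a family of polytopes which describes its
cut loci. We give a short proof which uses no polytopes. A single choice of
coordinates on pairs of points yields both an explicit optimal motion planner
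and the matching lower bound.
\end{abstract}

\maketitle

\section{Introduction}

A robot which must always travel along a shortest path usually cannot choose
that path continuously in terms of its endpoints. Recio-Mitter's geodesic
complexity \cite{RM} counts the continuous rules that it needs. This is a metric
counterpart of Farber's topological complexity $\TC$ \cite{F}, in which all paths
are allowed.

For a metric space $X$, let $GX$ be the space of minimal geodesics
$[0,1]\to X$, with the compact-open topology, and let $\pi:GX\to X\times X$ send a
path to its pair of endpoints. Recall that ENR stands for Euclidean neighborhood
retract.

\begin{defin}[\cite{RM,DR}]\label{gcdef}
The {\em geodesic complexity} $\GC(X)$ is the least $k$ such that $X\times X$ is
a disjoint union of ENRs $E_0,\ldots,E_k$, over each of which $\pi$ has a
continuous section.
\end{defin}

This is the definition in the preprint version of \cite{DR}. In the published
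version, and in \cite{RM}, the $E_j$ need only be locally compact. Every ENR is
locally compact. We prove the upper bound with ENRs and the lower bound with
locally compact sets, so both versions are covered. It also makes no difference
to our proof whether geodesics are required to have constant speed.

Write $\R^n=\R^{n-1}\times\R$, and let $\Gamma$ be the group of isometries
generated by the translations in $\Z^{n-1}\times\{0\}$ and the map
\[\tau(a,s)=(-a,s+1).\]
The {\em $n$-dimensional Klein bottle} of Davis \cite{D} is $K_n=\R^n/\Gamma$,
with the flat metric inherited from $\R^n$. For the ordinary Klein bottle, Cohen
and Vandembroucq \cite{CV} showed that $\TC(K_2)=4$, and Recio-Mitter \cite{RM}
showed that $\GC(K_2)=4$. Davis and Recio-Mitter then extended the second result
to all dimensions.

\begin{thm}[\cite{DR}]\label{mainthm}
If $n\ge2$, then $\GC(K_n)=2n$.
\end{thm}

The proof in \cite{DR} fixes a point $P\in\R^n$, finds the vertices of the
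polytope of points at least as close to $P$ as to any other point of $\Gamma P$,
and follows the changes in this polytope as $P$ moves. We treat the two endpoints
together instead. A shortest path in $K_n$ is the better of two shortest paths in
the torus which doubly covers it. One of these is governed by the difference of
the first $n-1$ coordinates of the endpoints, and the other by their sum. Since
sum and difference vary independently, so do the ties between competing paths.
Counting the ties gives the motion planner of Section \ref{upper}, and breaking
them one at a time gives the lower bound of Section \ref{lower}.

Several ideas come from earlier work. Sorting pairs by their number of ties is
the familiar way to plan motion on a torus; compare \cite{F,RM}. Obtaining a
lower bound by repeatedly moving to nearby pairs with fewer geodesics is due to
Recio-Mitter \cite{RM}. That method is used in \cite{DR}, and has been developed
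by Mescher and Stegemeyer \cite{MS} and by Frick and Rajbhandari \cite{FR}. The
last step of our lower bound, a connectedness argument on a circle of pairs, is
taken from \cite[\S6]{DR}. What is new is the use of the coordinates described
above, and the two short arguments (Theorem \ref{upthm} and Proposition
\ref{rankprop}) which replace the rest of \cite{DR}. Apart from elementary
topology, we quote only the following classical theorem of Borsuk.

\begin{thm}[{\cite[IV.8.12]{Do}}]\label{borsuk}
A locally compact, locally contractible subspace of a Euclidean space is an ENR.
\end{thm}

\section{Upper bound}\label{upper}

We begin with the notation for both bounds. Let $p:\R^n\to K_n$ be the covering
map, and let $q=p\times p$. For a pair $(P,Q)\in\R^n\times\R^n$, write
\[P=(a,s),\qquad Q=(b,s+h),\qquad u=b-a,\qquad v=-b-a.\]
Then $(u,v,s,h)$ is a system of linear coordinates on $\R^n\times\R^n$. The
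translations in $\Gamma$ form the subgroup $\Lambda=\Z^{n-1}\times2\Z$ of index
$2$, so the set of vectors from $P$ to points of $\Gamma Q$ is
\begin{equation}\label{cosets}
\bigl((u,h)+\Lambda\bigr)\ \cup\ \bigl((v,h-1)+\Lambda\bigr).
\end{equation}
Up to parametrization, the minimal geodesics from $p(P)$ to $p(Q)$ are the paths
$t\mapsto p(P+tw)$, where $w$ is a shortest vector in (\ref{cosets}).

Let $\ell_0$ and $\ell_1$ be the least lengths of vectors in the first and second
cosets of (\ref{cosets}), and define a continuous function on $\R^n\times\R^n$ by
\[F=\ell_1^2-\ell_0^2.\]
Let $\la u\ra$ denote the vector in $(-\frac12,\frac12]^{n-1}$ congruent to $u$
modulo $\Z^{n-1}$. If $0\le h\le1$, then
\[A=(\la u\ra,h)\quad\text{and}\quad B=(\la v\ra,h-1)\]
are shortest vectors in their respective cosets, and hence
\begin{equation}\label{F}
F=|\la v\ra|^2-|\la u\ra|^2+1-2h\qquad(0\le h\le1).
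\end{equation}

Call $(P,Q)$ {\em normal} if $s,h\in[0,1)$. Each point of $K_n\times K_n$ has a
normal lift, which is unique up to adding integer vectors to $a$ and $b$. Such
additions do not affect $A$, $B$, or $F$. We may therefore assign a minimal
geodesic to each point of $K_n\times K_n$ by taking a normal lift and using the
path
\begin{equation}\label{rule}
t\mapsto\begin{cases}p(P+tA)&\text{if }F\ge0\\ p(P+tB)&\text{if }F<0.\end{cases}
\end{equation}

To find sets on which this rule is continuous, consider the following $2n+1$
closed conditions on a point of $\R^n\times\R^n$, where $1\le i\le n-1$:
\begin{equation}\label{conds}
u_i\in\tfrac12+\Z,\qquad v_i\in\tfrac12+\Z,\qquad s\in\Z,\qquad h\in\Z,\qquad F=0.
\end{equation}
Translating $P$ or $Q$ by an element of $\Lambda$ preserves each of them.
Applying $\tau$ to $Q$ or to $P$ changes $(u,v,s,h)$ to
\[(v,u,s,h+1)\qquad\text{or}\qquad(-v,-u,s+1,h-1),\]
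respectively, and interchanges $\ell_0$ and $\ell_1$. Thus $\Gamma\times\Gamma$
permutes the conditions (\ref{conds}), and the number of them which hold at
$(P,Q)$ depends only on $q(P,Q)$. Let $E_j\subset K_n\times K_n$ be the set where
this number is $j$.

\begin{thm}\label{upthm}
The sets $E_0,\ldots,E_{2n}$ partition $K_n\times K_n$. Each is an ENR on which
the rule {\rm(\ref{rule})} is continuous. Hence $\GC(K_n)\le2n$.
\end{thm}

\begin{proof}
If all $2n+1$ conditions held at a normal pair, we would have $h=0$ and
$\la u\ra=\la v\ra$, and then (\ref{F}) would give $F=1$, contrary to the last
condition. This proves the first assertion.

Let $z$ be a normal lift of a point of $E_j$. Choose an open box $U$ around $z$
in the coordinates $(u,v,s,h)$, with sides shorter than $1$, so small that $q$ is
injective on $U$ and every condition which fails at $z$ fails throughout $U$.
Then $Z=U\cap q^{-1}(E_j)$ consists of those points of $U$ which satisfy all $j$
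conditions holding at $z$, and $q$ maps $Z$ homeomorphically onto an open subset
of $E_j$.

Those of the $j$ conditions which do not involve $F$ cut out a set $U\cap H$,
where $H$ is an affine subspace. On $U\cap H$, each $u_i$ and $v_i$ is either
constant or stays in an interval missing $\frac12+\Z$, while each of $s$ and $h$
is either constantly $0$ or stays in $(0,1)$. So all points of $U\cap H$ are
normal, and $A$ and $B$ are affine functions there. Moreover, either $F$ vanishes
on all of $Z$, or it has a constant nonzero sign on $U$. The same line of
(\ref{rule}) therefore applies throughout $Z$, and the rule is continuous on
$q(Z)$.

Finally, $F=|B|^2-|A|^2$ is a polynomial of degree at most $2$ on $U\cap H$, and
$Z$ is either $U\cap H$ or the zero set of this polynomial. So $Z$ is locally
compact. It is a manifold near $z$, unless it is the zero set and the gradient of
the polynomial vanishes at $z$. In that case the polynomial is a quadratic form
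centered at $z$, and $Z$ meets every small ball about $z$ in a set star-shaped
about $z$. Thus $E_j$ is locally compact and locally contractible. Since the
closed manifold $K_n\times K_n$ embeds in a Euclidean space, $E_j$ is an ENR by
Theorem \ref{borsuk}.
\end{proof}

\section{An example when $n=2$}

This section is only an illustration. When $n=2$, there are five conditions in
(\ref{conds}), and the last two exclude one another, since $F\ge\frac34$ when
$h=0$. The set $E_4$ consists of four points, given by $(a,b)=(0,\frac12)$ or
$(\frac12,0)$, $s=0$, and $h=0$ or $\frac12$.

At $u=v=h=\frac12$ there are four shortest vectors, $(\pm\frac12,\pm\frac12)$.
Nearby, the sign of $F$ decides whether a shortest vector points up or down. If
it points up, the sign of $\frac12-u$ decides between right and left. If it
points down, the sign of $\frac12-v$ does so. These three ties can be broken
independently. For general $n$ there are $2n-1$ such ties, which we now exploit.

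\section{Lower bound}\label{lower}

In this section, $E_0,\ldots,E_k$ is an arbitrary partition of $K_n\times K_n$
into locally compact sets, with a continuous section of $\pi$ chosen over each.
Let $\Omega\subset\R^n\times\R^n$ be the open set on which $h$ and all $u_i$ and
$v_i$ lie in $(0,1)$, and let $D_j=\Omega\cap q^{-1}(E_j)$. Put
\[x_i=\tfrac12-u_i,\qquad y_i=\tfrac12-v_i\qquad(1\le i\le n-1).\]
By (\ref{F}), on $\Omega$ the function $F+2h$ is a continuous function of $u$ and
$v$ alone. Hence $(x,y,F,s)$ maps $\Omega$ homeomorphically onto an open subset
of $\R^{2n}$. We use these as coordinates, so that any one of them may be changed
slightly while the others are held fixed.

For $z=(P,Q)\in\Omega$, take the geodesic chosen for $q(z)$, lift it to a path
starting at $P$, and let $P+w(z)$ be the end of the lift. By the covering
homotopy property, $w=(w_1,\ldots,w_n)$ is continuous on each $D_j$.

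The vector $w$ is shortest in (\ref{cosets}). If it lies in the first coset, then
$F\ge0$ and $w_n=h>0$. Also, for $i<n$, either $w_i=u_i>0$ and $x_i\ge0$, or
$w_i=u_i-1<0$ and $x_i\le0$. If it lies in the second coset, then $F\le0$ and
$w_n=h-1<0$, and the same alternatives hold with $v_i$ and $y_i$. So no component
of $w$ is ever $0$, {\em the signs of the components of $w$ are locally constant
on each $D_j$}, and
\begin{equation}\label{signs}
\begin{aligned}
w_n>0&\ \Longrightarrow\ F\ge0\text{ and }x_iw_i\ge0\text{ for all }i<n,\\
w_n<0&\ \Longrightarrow\ F\le0\text{ and }y_iw_i\ge0\text{ for all }i<n.
\end{aligned}
\end{equation}

\begin{defin}
The {\em rank} of a point of $\Omega$ is the number of zeros among its $2n-1$
coordinates $x_1,\ldots,x_{n-1},y_1,\ldots,y_{n-1},F$. The point is
{\em admissible} if $F=0$, or $F>0$ and no $y_i$ is $0$, or $F<0$ and no $x_i$ is
$0$.
\end{defin}

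\begin{prop}\label{rankprop}
Every neighborhood of an admissible point of rank $r$ meets at least $r+1$ of the
sets $D_j$.
\end{prop}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. Let $z\in D_j$ be admissible
of rank $r\ge1$, and let $U\subset\Omega$ be an open neighborhood of $z$. After
shrinking $U$, we may assume that the signs of the components of $w$ are constant
on $U\cap D_j$. Suppose that $w_n(z)>0$; the other case is the same with $x,y,F$
replaced by $y,x,-F$. By (\ref{signs}), every point of $U\cap D_j$ satisfies
\begin{equation}\label{closed}
F\ge0\quad\text{and}\quad x_i\cdot w_i(z)\ge0\ \text{ for all }i<n.
\end{equation}

We move $z$ slightly to a point $z'\in U$. If some $x_i$ is $0$ at $z$, change
that one coordinate so that its sign is opposite to that of $w_i(z)$. If no $x_i$
is $0$ at $z$, then $F(z)=0$, since an admissible point with $F>0$ and no $x_i$
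equal to $0$ has rank $0$. In this case change only $F$, making it negative.

In both cases, $z'$ is admissible of rank $r-1$ and violates (\ref{closed}). The
points of $U$ which violate (\ref{closed}) thus form an open neighborhood of $z'$
disjoint from $D_j$. By induction, it meets at least $r$ of the other sets. Since
$U$ also meets $D_j$, it meets at least $r+1$ sets.
\end{proof}

\begin{thm}\label{lowthm}
If $n\ge2$, then $k\ge2n$. Hence $\GC(K_n)\ge2n$.
\end{thm}

\begin{proof}
Let $c=(\frac12,\ldots,\frac12)\in\R^{n-1}$, and let $L\subset\Omega$ be the line
consisting of the pairs
\[z_s=\bigl((-c,s),\,(0,s+\tfrac12)\bigr),\qquad s\in\R.\]
On $L$ we have $u=v=c$ and $h=\frac12$, so $x=y=0$ and $F=0$. Each point of $L$
is therefore admissible of rank $2n-1$, and by Proposition \ref{rankprop} each of
its neighborhoods meets at least $2n$ of the $D_j$.

Suppose that $k<2n$. Then there are exactly $2n$ sets, and $L$ lies in the
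closure of every $D_j$. Since $q$ is a local homeomorphism, $D_j$ is locally
compact, and hence open in its closure. The disjoint sets $L\cap D_j$ are thus
open in $L$. As $L$ is connected, it lies in a single $D_j$, and so $w_1$ has
constant nonzero sign on $L$.

On the other hand, the element $g(a,s)=(-2c-a,s+1)$ of $\Gamma$ sends $(-c,0)$ to
$(-c,1)$, and $\tau$ sends $(0,\frac12)$ to $(0,\frac32)$. Thus $q(z_0)=q(z_1)$,
and $g$ carries the lift of the chosen geodesic starting at $(-c,0)$ to its lift
starting at $(-c,1)$. Since $n\ge2$, the map $g$ reverses the first coordinate
direction. Hence $w_1(z_1)=-w_1(z_0)$, a contradiction.
\end{proof}

Theorems \ref{upthm} and \ref{lowthm} together prove Theorem \ref{mainthm}.

\end{document}
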